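\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Q{{\bf Q}}
\def\Z{{\bf Z}}
\def\p{{\bf P}}
\def\cO{{\cal O}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cT{{\cal T}}
\def\cN{{\cal N}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\ext{\operatorname{ext}}
\def\Aut{\operatorname{Aut}}
\def\Quot{\operatorname{Quot}}
\def\Sym{\operatorname{Sym}}
\def\ch{\operatorname{ch}}
\def\rk{\operatorname{rk}}
\newcommand{\st}[2]{\par\bigskip{\bf #1} {\it #2}\par\bigskip}
\newcommand{\sect}[1]{\par\bigskip\bigskip{\bf #1}\par\nobreak\bigskip}

\begin{document}

\title{On complete families of stable bundles on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a polarized smooth complex projective surface. We show that a
complete family of slope-stable vector bundles of any rank $r$ and
discriminant $\Delta$ on $S$ has at most $r\Delta+O(\Delta^{2/3})$ moduli.
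Asymptotically this is half the dimension of the moduli space. The
coefficient $r$ is optimal on every surface of Picard number at least two.
The previous coefficient, due to O'Grady, is greater than $2r-1$.
\end{abstract}

A stable vector bundle on a surface may degenerate to a sheaf which is not
locally free, and one expects that this is unavoidable in a large enough
family. Fix a smooth complex projective surface $S$ with an ample divisor
$H$. For a torsion-free sheaf $E$ of rank $r$, put
$$\Delta(E)=c_2(E)-\frac{r-1}{2r}c_1(E)^2 .$$
For large $\Delta$, the moduli space of slope-stable bundles of rank $r\geq2$
and discriminant $\Delta$ has dimension $2r\Delta+O(1)$ (\cite{GL},
\cite{O1}).

\medskip

{\it How large can a complete subvariety of this moduli space be?}

\medskip

Complete families on the plane were studied by Hirschowitz and Hulek
\cite{HH}. The general result is O'Grady's \cite{O1}, and it is the main step
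in his proof that these moduli spaces are generically smooth and irreducible.
It says that a closed subvariety of the Gieseker moduli space which contains
no singular sheaf has dimension at most $\lambda(r)\Delta+O(\sqrt\Delta)$,
where
$$\lambda(2)=\frac{23}{6},\qquad
\lambda(r)=2r-\frac{4(r-1)}{16r^3-39r^2+36r-12}\quad\mbox{for } r\geq3$$
(see \cite{O2}, Theorem 1.2 and its proof). This leaves open the true value
of the coefficient. We show that it is $r$.

\st{Theorem 1}{There is a constant $c=c(S,H,r)$ such that every complete
subvariety $V$ of the moduli space of slope-stable vector bundles of rank $r$
and discriminant $\Delta$ on $S$ satisfies
$$\dim V\leq r\Delta+c\,(\Delta^{2/3}+1).$$}

For instance, if $r$ and $c_1\cdot H$ are coprime, every closed subvariety of
the Gieseker moduli space of larger dimension contains a singular sheaf.
Families of extensions, the usual source of examples, give the opposite
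inequality.

\st{Theorem 2}{Let $r\geq2$. If $S$ has Picard number at least two, then for
arbitrarily large $\Delta$ there are such subvarieties of dimension at least
$r\Delta-O(\sqrt\Delta)$. On any $S$, for arbitrarily large $\Delta$ there
are such subvarieties of dimension at least $(r-2)\Delta-O(1)$.}

So $r$ is the least coefficient valid on all surfaces. For an individual
surface of Picard number one, we only place the best coefficient between
$r-2$ and $r$.

The proof of Theorem 1 begins as O'Grady's does. Some member of $V$ has a
non-stable restriction to a curve $C$, and we make an elementary modification
along $C$. We want to obtain a new complete family, of smaller discriminant,
losing only $r$ moduli for each unit of $\Delta$. The difficulty is that the
modified bundles need not be stable, and for $r\geq3$ large subfamilies may
then be contracted. We therefore perform the modification gradually, using the
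parabolic stability of \cite{MY} and crossing walls in the manner of
\cite{T}. At each wall, either the family can be flipped without creating
singular sheaves, or its dimension is bounded by induction on the rank.

In what follows, stability means slope stability, $\deg F=c_1(F)\cdot H$, and
$H$ is taken very ample. Varieties are irreducible and are allowed to be
algebraic spaces. A family is complete if its base $W$ is a complete variety.
Its number of moduli $N(W)$ is $\dim W$ minus the dimension of the set of
members isomorphic to a general one. Script letters denote families, and the
corresponding Roman letters their members. When we pass to a closed subset of
a base, we mean a reduced component of largest dimension.

\sect{1. Proof of Theorem 1}

Call a semistable bundle {\it clean} if all its saturated subsheaves of the
same slope are subbundles. Stable bundles are clean.

Fix a large integer $m$ and a smooth curve $C\in|mH|$, of genus $g$. All
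discriminants below will be $O(m^3)$, and we write $a\lesssim b$ for
$a\leq b+O(m^2)$. The constants depend only on $S$, $H$, the rank, and the
constant in $O(m^3)$. Taking $m$ of the order of $\Delta^{1/3}+1$, we see that
Theorem 1 is a special case of

\st{Theorem 1A}{A complete family $W$ of clean bundles of rank $r$ and
discriminant $\Delta$ has $N(W)\lesssim r\Delta$.}

We shall use three standard facts.

First, let $\cE$ be a flat family of sheaves on $S$, or on a smooth curve,
with base a variety $W$. At a point $0\to F\to E\to G\to0$, the relative Quot
scheme has dimension at least
$$\dim W+\hom(F,G)-\ext^1(F,G), \eqno(1)$$
and its fiber over $W$ has dimension at most $\hom(F,G)$ (\cite{HL}, 2.2).

Second, let $0\to F\to E\to G\to 0$ be an exact sequence of torsion-free
sheaves on $S$, of ranks $s,r,\rho$. Suppose that $\Delta(E)=O(m^3)$ and that
all their Harder--Narasimhan slopes lie in an interval of length $O(m)$. Then
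$\Delta(F)$ and $\Delta(G)$ are $O(m^3)$, $\hom(F,G)\lesssim0$, and
$$\ext^1(F,G),\ \ext^1(G,F)\ \lesssim\
r\Delta(E)-s\Delta(F)-\rho\Delta(G). \eqno(2)$$
To see this, put $\xi=c_1(G)/\rho-c_1(F)/s$, so that
$$\Delta(E)=\Delta(F)+\Delta(G)-\frac{s\rho}{2r}\xi^2.$$
Bogomolov's inequality and the Hodge index theorem give
$-\Delta(F)$, $-\Delta(G)$, $\xi^2\lesssim0$. Hence these three numbers are
$O(m^3)$, and $\xi\cdot K_S=O(m^{3/2})$. By Riemann--Roch, $-\chi(F,G)$ and
$-\chi(G,F)$ differ from the right-hand side of (2) by
$s\rho(\pm\frac12\xi\cdot K_S-\chi(\cO_S))$. The groups $\Hom$ and $\Ext^2$
have dimension $O(m^2)$ by the Le Potier--Simpson estimate (\cite{HL}, 3.1.4
and 3.3.1).

Third, let $\cE$ be a family of bundles and $\cF\subset\cE$ a subbundle of
rank $s$ outside a closed set which is finite over the base. Suppose that
$\det\cF$ extends to a line bundle. Then the Pl\"ucker map
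$\omega:\det\cF\to\Lambda^s\cE$ extends too, because $S$ is smooth of
dimension two. On each member, $\omega$ vanishes exactly where the saturation
of $F$ fails to be a subbundle.

\medskip

Next come three lemmas on constant families. The first makes a family over a
complete base constant by means of invariant functions, as is done for a
reductive group in \cite{A}.

\st{Lemma 1.1}{Let $P$ be a torsor under a unipotent group $U$ over a complete
variety. The image of an equivariant morphism from $P$ to a rational
$U$-module is a single orbit.}

{\it Proof:} The closure $X$ of the image is an affine variety. An invariant
regular function on $X$ descends to the base, so it is constant. As $U$ is
unipotent, invariant rational functions are quotients of invariant regular
ones. By Rosenlicht's theorem $X$ has a dense orbit, and orbits of unipotent
groups on affine varieties are closed (see \cite{PV} for these facts).

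\st{Lemma 1.2}{A complete family $W$ of bundles of rank $r$, all semistable,
contains a closed subvariety of codimension at most $N(W)+r^2$ whose members
are all isomorphic.}

{\it Proof:} For large $n$, the frame bundle of the spaces $H^0(E(nH))$ maps
equivariantly to a Quot scheme. Let $W_E\subset W$ be the set of members
isomorphic to $E$. The fiber through a frame of $E$ has dimension
$\dim W_E+\dim\Aut E$, and $\dim\Aut E\leq r^2$. Choose $E$ whose orbit has
the least dimension. This orbit is closed in the image, so $W_E$ is closed,
and the corresponding fiber is at least as large as the general one.

\medskip

If $G_0$ is a semistable bundle, call a {\it minimal subsheaf} a saturated
stable subsheaf $A\subset G_0$ of the same slope (possibly $A=G_0$). It is
locally free, and every non-zero map $A\to G_0$ is an isomorphism onto a
minimal subsheaf.

\st{Lemma 1.3}{Let $\cG$ be a complete family over $\Phi$ whose members are
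isomorphic to a semistable bundle $G_0$ of rank at most $r$. Let $Y$ be a
coherent sheaf on $S$ and $\eta:\cG\to Y\boxtimes\cO_\Phi$ a homomorphism.
Suppose that for each minimal $A\subset G_0$, composition with $\eta$ defines
a morphism
$$\p(\Hom(A,\cG))\to\p(\Hom(A,Y))$$
on the projective bundle over $\Phi$ of non-zero maps $A\to G$, with image of
dimension at most $n$. Then on a closed subvariety of codimension at most
$rn+r^2$, the structure group of $\cG$ reduces to a unipotent subgroup of
$\Aut G_0$ acting trivially on the minimal subsheaves. On this subvariety all
the $(G,\eta)$ are isomorphic.}

{\it Proof:} As $\Phi$ is reduced, the isomorphisms $G_0\to G$ form a torsor
$P$ under $\Aut G_0$. Let $A$ run over the isomorphism classes of minimal
subsheaves, and put $h_A=\hom(A,G_0)$; then $\sum h_A\leq r$. The kernel $U$
of $\Aut G_0\to\prod GL(h_A)$ is unipotent, since by Fitting's lemma an
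endomorphism killing all minimal subsheaves is nilpotent.

The subspaces $\eta\circ\Hom(A,G)\subset\Hom(A,Y)$ define a morphism from
$\Phi$ to a product of Grassmannians. Each is spanned by $h_A$ points of a
projective variety of dimension at most $n$, so the image has dimension at
most $rn$. On a fiber, the bundles $\Hom(A,\cG)$ are trivial. This gives an
equivariant map $P\to\prod GL(h_A)$, and so a map from the fiber to the
homogeneous space $\prod GL(h_A)/(\Aut G_0/U)$, of dimension at most $r^2$.
On a fiber of the latter map, $P$ reduces to $U$. The last assertion is
Lemma 1.1.

\medskip

A {\it pair} is a bundle $E$ on $S$ together with an invertible subsheaf
$L\subset E|_C$. Its {\it zeros} are those of the map $L\to E|_C$. Let
$E^+\subset E(C)$ be the inverse image of $L(C)$. Thus $E^+/E=L(C)$, and $E^+$
is locally free away from the zeros. Put
$$d=\Delta(E)-\Delta(E^+)=\deg L-\frac{c_1(E)\cdot C}{r}+\frac{r-1}{2r}C^2.
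\eqno(3)$$
We say that a saturated $F\subset E$ {\it contains} $L$ if it does so at the
generic point of $C$. Let $F^+$ be the saturation of $F$ in $E^+$. Then
$\deg F^+-\deg F$ is $C\cdot H$ if $F$ contains $L$, and zero otherwise. For
$0\leq\alpha\leq1$, the slope
$$\mu_\alpha(F)=(1-\alpha)\mu(F)+\alpha\mu(F^+)$$
defines $\alpha$-stability and $\alpha$-semistability of pairs.

Call $\beta\in[0,1]$ a {\it wall} if $r!\,\beta\, C\cdot H\in\Z$. Between two
consecutive walls, semistability coincides with stability and does not depend
on $\alpha$. For such $\alpha$ the stable pairs with given numerical
invariants form a bounded family, and stability is an open condition. The usual
comparison of the slopes of kernel and image shows that a non-zero map between
two of them, taking $L$ into $L'$, is an isomorphism of bundles. Hence their
automorphisms are scalar and limits are unique. Trivializing $L$ at a point of
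$C$, we get a fine moduli space $M_\alpha$, which is a separated algebraic
space of finite type.

Theorem 1A will be proved together with the following statement.

\st{Theorem 1B}{Let $\alpha$ not be a wall, and let $V\subset M_\alpha$ be a
complete variety of pairs of rank $r$.

a) If $d\geq0$, then $\dim V\lesssim r\Delta(E)-d$.

b) If $d\leq0$, then $\dim V\lesssim r\Delta(E^+)$. If moreover no member has
zeros, then $\dim V\lesssim r\Delta(E^+)+d$.}

Both are clear for $r=1$, where a pair is a line bundle with an effective
divisor on $C$ of degree $\Delta(E^+)=-d$. From now on $r\geq2$, and {\it both
theorems are assumed in smaller ranks}.

Let $\beta$ be a wall and $(E,L)$ a $\beta$-semistable pair. A saturated
$F$ with $0\neq F\neq E$ is {\it critical} if $\mu_\beta(F)=\mu_\beta(E)$. The
pair is stable just below $\beta$ if and only if every critical subsheaf
contains $L$. It is stable just above $\beta$ if and only if none does. If $F$
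is critical and contains $L$, then $E/F$ is semistable of slope
$\mu_\beta(E)$, and $(F,L\cap F|_C)$ is a $\beta$-semistable pair whose
modification is $F^+$. This pair is stable just below $\beta$ if $(E,L)$ is.

\st{Lemma 1.4}{Let $\beta<1$ be a wall and let $\alpha$ be just above it.
Consider a complete family of $\beta$-semistable pairs in which all critical
subsheaves are subbundles and the general member is $\alpha$-stable. Then the
closure of its image in $M_\alpha$ is complete.}

{\it Proof:} We check the valuative criterion by Langton's method \cite{L}.
Let $(\cE_0,{\cal L})$ be induced from our family over a discrete valuation
ring $R$ with uniformizer $\pi$, the generic member being $\alpha$-stable. If
the special member $E_0$ is not $\alpha$-stable, choose a critical
$F_0\subset E_0$ containing $L$, of least rank. Put $G_0=E_0/F_0$ and
$\cE_1=\ker(\cE_0\to G_0)$. As $G_0$ is locally free, so is $\cE_1$, and
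${\cal L}\subset\cE_1|_C$. The new special member is an extension
$$0\to G_0\to E_1\to F_0\to0$$
in which $L$ is mapped isomorphically to $L\subset F_0|_C$. It is therefore
$\beta$-semistable.

Let $F\subset E_1$ be critical. Then $F\cap G_0$ is zero or a saturated
subsheaf of $G_0$ of the same slope, so it is a subbundle. The image of $F$ in
$F_0$ is locally free, being isomorphic to a saturated subsheaf of
$E_1/(F\cap G_0)$. It has the same degree as its saturation in $F_0$, so it is
saturated, and it is zero or critical in $E_0$. Thus $F$ is a subbundle, and
the construction can be repeated.

Suppose that it never stops. By minimality $F_{n+1}$ maps onto $F_n$, so for
large $n$ this map is an isomorphism and $E_{n+1}=F_{n+1}\oplus G_n$. Then
$\cE_n/\cE_{n+k}$ is flat over $R/\pi^k$ for every $k$, and ${\cal L}$ maps to
zero in its restriction to $C$. The corresponding closed subscheme of the
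relative Quot scheme is proper and has points over all $R/\pi^k$, so it meets
the generic fiber. This contradicts the $\alpha$-stability of the generic
member.

\st{Lemma 1.5}{1) Theorem 1A holds for families whose general member is not
stable.

2) Let $V\subset M_\alpha$ be complete, with $d\geq0$ and $\alpha$ just below
a wall $\beta$. Suppose that all critical subsheaves of all members are
subbundles, and that the general member has one. Then
$\dim V\lesssim r\Delta(E)-d$.}

{\it Proof:} We start with 2). Choose a closed subvariety $\Sigma$ of the
relative Quot scheme which dominates $V$ and whose general point is the
quotient by a critical subbundle. By semistability every quotient in $\Sigma$
has torsion of finite length, and the saturation of its kernel is critical.
So $\omega$ vanishes nowhere on $\Sigma\times S$. It defines a subbundle,
which agrees with the universal kernel over a dense open subset of $\Sigma$,
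hence everywhere.

We obtain a complete family of stable pairs $(F,L)$ of rank $s$, whose
invariant (3) is $d+O(m^2)$, and a complete family of clean bundles $G$ of
rank $\rho$. By induction they have $\lesssim s\Delta(F)-d$ and
$\lesssim\rho\Delta(G)$ moduli. The pair $(E,L)$ is determined by these and by
a class in $\Ext^1(G,F)$, so (2) gives the result. Part 1) is the same
argument without $L$.

\medskip

The remaining kind of wall is the hardest, and we treat it in the next
section.

\st{Proposition 1.6}{Let $V\subset M_\alpha$ be complete, with $d\geq0$ and
$\alpha$ just below a wall $\beta\leq1$. If some member has a critical
subsheaf which is not a subbundle, then $\dim V\lesssim r\Delta(E)-d$.}

Granting this, we can move $\alpha$ up to $1$. We shall need the following
operation, which we call {\it removing a zero}. If a member of
$V\subset M_\alpha$ has a zero at $p$, pass to the members with a zero at $p$
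and replace $L$ by $L(p)$. This preserves $E$ and all the slopes
$\mu_\alpha$. It lowers $\Delta(E^+)$ by one and $\dim V$ by at most $r$.

\st{Proposition 1.7}{Let $V\subset M_\alpha$ be complete, with $d\geq0$.
Either $\dim V\lesssim r\Delta(E)-d$, or there is a complete family $W'$ of
clean bundles of rank $r$ and discriminant $\Delta'\leq\Delta(E^+)$ such that
$$\dim V\leq N(W')+r(\Delta(E^+)-\Delta')+O(1).$$}

{\it Proof:} Let $\beta$ be the first wall above $\alpha$. If Lemma 1.5 or
Proposition 1.6 applies, we are done. Otherwise, if $\beta<1$, Lemma 1.4 gives
a complete variety birational to $V$ on the other side of the wall, and we
continue. So we may assume that $\beta=1$ and that all critical subsheaves are
subbundles.

Now $E^+$ is semistable. Remove zeros as long as there are any; this stops
because $\Delta(E^+)\geq0$. We get a family $W'$ of pairs in which $E^+$ is
locally free, of discriminant $\Delta'$. It remains to show that the $E^+$ are
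clean and that $\dim W'$ exceeds their number of moduli by at most $O(1)$.

A proper saturated subsheaf of $E^+$ of the same slope is $F^+$ with $F$
critical, and $F$ contains $L$. The bundle $E/F$ has finite colength in the
torsion-free sheaf $E^+/F^+$, so the two are equal. Hence $E^+$ is clean, and
every minimal subsheaf $A\subset E^+$ maps onto $E^+/E=L(C)$.

By Lemma 1.2 it suffices to bound the dimension of a closed subvariety
$\Phi\subset W'$ on which all the $E^+$ are isomorphic. A complete family of
invertible quotients of $A|_C$ is a complete family of sections of a
projective bundle over $C$. By the rigidity lemma it is constant where the
value at one point is constant, so it contains at most an $(r-1)$-dimensional
set of quotients (compare \cite{O2}, Lemma 1.20). Apply this to the family
over $\p(\Hom(A,\cE^+))$. After losing at most $r-1$ dimensions, we may assume
that $L$ is constant. Lemma 1.3 then applies to $\eta:E^+\to L(C)$ with
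$n=r-1$. Since $(E^+,\eta)$ determines the pair, $\dim\Phi=O(1)$.

\bigskip

{\it Proof of Theorem 1A}

\medskip

By Lemma 1.5 we may assume that the general member is stable. Losing $O(1)$
moduli, we may also fix the determinant. The family maps to the projective
Donaldson--Uhlenbeck space, in which two clean bundles have the same image
exactly when their graded bundles are isomorphic (\cite{HL}, 8.2.8 and
8.2.11). The image $X$ has dimension $N=N(W)$. The closed subset $X_0$ of
non-stable points has dimension $\lesssim r\Delta$, by Lemma 1.5. Since
$g=O(m^2)$, we are done unless $X\setminus X_0$ contains a complete subvariety
of dimension greater than $(r^2-1)(g-1)$: take a general linear section.

Such a subvariety contains a bundle $E$ whose restriction to $C$ is not stable
(\cite{O2}, Proposition 1.16). So $E|_C$ has a subbundle of rank $s<r$ and
slope at least $\mu_C=c_1(E)\cdot C/r$. By the theorem of Mukai and Sakai
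\cite{MS}, that subbundle contains a line bundle of degree at least
$\mu_C-\frac{s-1}{s}g$. Hence there is an invertible $L\subset E|_C$ with
$\deg L=\lceil\mu_C-\frac{r-2}{r-1}g\rceil$. Formula (3) and Riemann--Roch
give
$$d=\frac{C^2}{2r(r-1)}+O(m),\qquad
\chi(L,E|_C/L)=-rd-\frac{r-1}{2}K_S\cdot C.$$
Apply (1) on $C$ to a universal family over an \'etale neighbourhood of $E$ in
$X$. We get an irreducible family of pairs, with $E$ stable, having at least
$N-rd-O(m)$ moduli. It is dominated by a subvariety of the relative Quot
scheme of $\cE|_C$ over $W$, whose closure satisfies the hypotheses of
Lemma 1.4 with $\beta=0$. So for small $\alpha$ there is a complete
$V\subset M_\alpha$ with
$$\dim V\geq N-rd-O(m).$$
By Proposition 1.7, either $N\lesssim r\Delta$, or there is a complete family
$W'$ of clean bundles with
$$\Delta'\leq\Delta-d,\qquad N(W)-r\Delta\leq N(W')-r\Delta'+O(m).$$
In the second case we start again with $W'$. Now $d$ is at least a positive
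constant times $m^2$, while $0\leq\Delta'\leq\Delta=O(m^3)$. So the second
case occurs $O(m)$ times, and the total error is $O(m^2)$.

\bigskip

{\it Proof of Theorem 1B}

\medskip

Part a) follows from Proposition 1.7 and Theorem 1A. If no member has zeros,
the inclusions $(E^+)^*\subset E^*$ form a complete family of
$(1-\alpha)$-stable pairs with invariant $-d$. Applying a) to it gives the
second assertion of b). For the first, remove zeros until there are none left
or $0\leq d<1$, and use one of the cases just proved.

This completes the induction, subject to Proposition 1.6.

\sect{2. Proof of Proposition 1.6}

We shall bound the family of sequences $0\to F\to E\to G\to0$ with $G$
singular by fixing $F$ and $G^{**}$. The point is that $G^{**}/G$ then has very
little freedom, because $E$ is locally free. This is the content of the first
lemma.

\st{Lemma 2.1}{Let $\Psi$ be a smooth projective variety and $\cT$ a flat
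family over $\Psi$ of sheaves of finite length on $S$, whose support does not
dominate $S$. Let $\Gamma\subset S$ be a smooth curve such that $T|_\Gamma$
has constant length $t$. Put $\cT^D={\cal E}xt^2(\cT,\cO)$. Suppose that there
are surjections
$$A\boxtimes\cO_\Psi\to\cT,\qquad B\boxtimes\cO_\Psi\to\cT^D\otimes\cN,$$
where $A,B$ are bundles on $S$ of rank at most $r$ and $\cN$ is a line bundle
on $\Psi$.

1) If $\cT\neq0$ is supported on $\Psi\times\{x\}$ with $x\in\Gamma$, then
$c_1(\cN)^n=0$ in $H^*(\Psi,\Q)$, for an integer $n$ depending only on $r$.

2) If $\cN$ is trivial, the support map $\Psi\to\Sym^t\Gamma$ has image of
dimension at most $r^2$.}

{\it Proof:} Put $\cT_i={\cal T}or_i(\cT,\cO_{\Psi\times\Gamma})$ for $i=0,1$.
These sheaves have constant length $t$, so they are flat over $\Psi$. By
duality $\cT^D|_\Gamma={\cal E}xt^1(\cT_1,\cO_{\Psi\times\Gamma})$, the
${\cal E}xt$ being taken on $\Psi\times\Gamma$. Let $K_0$ and $K_1$ be the
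kernels of our two surjections restricted to $\Psi\times\Gamma$. They are
bundles of rank at most $r$.

1) Let $T_0,T_1$ be the direct images of $\cT_0,\cT_1$ on $\Psi$. They are the
cokernel and the kernel of an endomorphism of a vector bundle, namely
multiplication by a local equation of $\Gamma$. So $\ch T_0=\ch T_1$. We have
$$\ch K_0=\ch A|_\Gamma-[x]\cdot\ch T_0.$$
All products of Chern classes of $K_0$ vanish, since $[x]^2=0$. Hence
$\ch_{j+1}K_0$ is a multiple of $c_{j+1}(K_0)$, and $\ch_jT_0=0$ for
$j\geq r$. In the same way $K_1$ gives $\ch_j(T_1^*\otimes\cN)=0$ for
$j\geq r$.

Write $\ch T_1^*=t(1+p_1+\dots+p_{r-1})$ and $u=c_1(\cN)$. The components of
degree at least $r$ of $(1+p_1+\dots+p_{r-1})e^u$ vanish. Regard them as
polynomial equations in $u,p_1,\dots,p_{r-1}$. Every complex solution has
$u=0$, because a non-zero polynomial in a variable $y$ multiplied by $e^{uy}$
is a polynomial only if $u=0$. By the Nullstellensatz, a power of $u$ lies in
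the ideal of these equations.

2) Restrict to $\Psi\times\{p\}$, with $p\in\Gamma$. The Chern character of
the derived restriction of $\cT$ is zero, as one sees by moving $p$ in $S$ off
the support. So $\ch\cT_0$ and $\ch\cT_1$ have the same restriction. The
sequences
$$0\to K_0\to A|_\Gamma\to\cT_0\to0,\qquad
0\to B^*|_\Gamma\to K_1^*\to\cT_1\to0$$
now give $c(K_0)c(K_1^*)=1$ on $\Psi\times\{p\}$. These are the relations
defining the cohomology of a Grassmannian of dimension at most $r^2$, so
$c_1(K_0)^{r^2+1}=0$ there. But $-c_1(K_0)$ restricts to the inverse image of
the ample divisor $p+\Sym^{t-1}\Gamma$.

\st{Lemma 2.2}{Let $\cG$ be a complete family over $\Sigma$ of torsion-free
sheaves of rank $\rho$. Let $\Gamma$ be a smooth curve and $t$ the largest
length of the torsion of $G|_\Gamma$. Suppose that $\cG|_\Gamma$ contains a
flat family of subsheaves of length $z\geq0$. Then there is a complete variety
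finite over $\Sigma$, of dimension at least $\dim\Sigma-\rho(t-z)$, on which
the torsion subsheaves form a flat family of length $t$. On it, $\cG$ is
contained in a family $\cG'$ of torsion-free sheaves with $\cG'/\cG$ flat, of
length $t$, supported on $\Gamma$.}

{\it Proof:} Divide $\cG|_\Gamma$ by the given family, and consider the
relative Quot scheme of its quotients with kernel of length $t-z$. By the
maximality of $t$, each such quotient $Q$ is $G|_\Gamma$ modulo torsion. So
this scheme is proper and injective over $\Sigma$, and (1) gives its
dimension. Take $G'=\ker(G\to Q)(\Gamma)$.

\bigskip

{\it Proof of the Proposition}

\medskip

Let $F$ be a critical subsheaf of a member of $V$. It contains $L$. Put
$$G=E/F,\qquad G^+=E^+/F^+,\qquad L\cap F|_C=L(-Z),\qquad z=\deg Z,$$
and let $s,\rho$ be the ranks of $F,G$. Then $G^+/G=L(C)|_Z$. So $G$ is
singular along $Z$, and $\Delta(G^+)=\Delta(G)-z$.

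The critical subsheaves form a bounded family. Among those with $G$ singular,
choose one with $z$ minimal, then with $\rho$ minimal, and then with $\chi(G)$
minimal. Let $x$ be a singular point of $G$.

\medskip

{\it Step 1: a complete family of singular quotients.} By (1), the relative
Quot scheme of $\cE^+$ over $V$ has dimension at least
$\dim V-\ext^1(F^+,G^+)$ at $E^+\to G^+$. At nearby points the quotient is
torsion-free, and the map from the kernel $F^+$ to $L(C)$ is non-zero, with at
most $z$ zeros. So $F=F^+\cap E$ is critical. The Pl\"ucker map $\omega$ is
defined, with source $(\det\cF^+)(-C)$. The locus $\omega(x)=0$ passes through
our point and has codimension $O(1)$. On it there are exactly $z$ zeros, by
minimality. Thus $G$ and $Z$ vary in flat families, and we get an injective
map to $\Quot(\cE/V)\times\Sym^zC$.

Let $\Sigma$ be the closure of the image. By (2),
$$\dim V\lesssim\dim\Sigma+r\Delta(E^+)-s\Delta(F^+)-\rho\Delta(G^+).
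\eqno(4)$$
At every point of $\Sigma$, the map $L(-Z)\to G|_C$ is zero. So by
semistability the torsion of $G$ has finite length, and the saturation of $F$
is critical. Moreover $\omega(x)=0$. Our three minimality conditions now show
that at every point of $\Sigma$ the sheaf $G$ is torsion-free and singular at
$x$, and that $L\cap F|_C=L(-Z)$. They also give the following.

\medskip

(i) The zeros of the pair $(F,L(-Z))$ are disjoint from $Z$.

(ii) Every torsion-free quotient of $G$ of the same slope and of smaller rank
is locally free.

\medskip

Indeed, a zero on $Z$ would make $L\cap F|_C$ larger. The kernel in $E$ of a
quotient as in (ii) is critical, and its divisor is contained in $Z$.

Put $T=G^{**}/G$, and let $A\subset G^{**}$ be a non-zero saturated subsheaf
of the same slope. By (ii) the image of $G$ in $G^{**}/A$ is locally free. It
has finite colength, so it is the whole of $G^{**}/A$. Therefore:

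\medskip

(iii) $G^{**}$ is clean, and each of its minimal subsheaves maps onto $T$.

\medskip

{\it Step 2: fixing $Z$ and the pair $(F,L(-Z))$.} We claim that both can be
made constant at a cost in dimension of
$$\lesssim s\Delta(F^+)+sd. \eqno(5)$$
These pairs are $\alpha$-stable, so Theorem 1B bounds their number of moduli.
By (3), their invariant is $d_F=d-z+O(m^2)$.

If one of them has a zero at a point $p$, pass to those with a zero at $p$,
which costs at most $s$. By (i), $Z$ now stays in the affine variety
$\Sym^z(C\setminus p)$, so it is constant. Fixing the pair costs
$\lesssim s\Delta(F^+)+(s-1)\max(d_F,0)$, which is within (5).

If none of them has a zero, fix $Z$ at a cost of at most $z$. For $d_F\geq0$,
the total is $\lesssim z+s\Delta(F^+)+(s-1)d_F$. For $d_F\leq0$, it is
$\lesssim z+s\Delta(F^+)+d_F$, by the last assertion of Theorem 1B. Both are
within (5).

\medskip

{\it Step 3: fixing $G^{**}$.} If $z>0$, replace $x$ by a point of $Z$ and put
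$\Gamma_2=C$. If $z=0$, let $\Gamma_2$ be any smooth curve through $x$. Let
$\Gamma_1\in|H|$ be a smooth curve avoiding $x$ and $Z$.

Apply Lemma 2.2 along $\Gamma_1$ to $\cG$, then to $\cG'$, and so on. Each
non-trivial step lowers the discriminant of a semistable sheaf, so after
finitely many steps all members are locally free along $\Gamma_1$. Their
singular points then sweep out a closed subset of $S$ disjoint from
$\Gamma_1$, that is, a finite set. Next apply the lemma once along
$\Gamma_2$. Here we use the subsheaves $L/L(-Z)\subset G|_C$, of length $z$,
which the preceding steps have not affected. Finally apply it along curves
through the remaining singular points, until all members are locally free.

On the resulting family, $G^{**}$ and $T$ vary in flat families. If $\ell$ is
the length of $T$, we have lost at most $\rho(\ell-z)$ dimensions. The
supports of the $T$ lie in the union of $\Gamma_1$ and a fixed finite set. In
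particular the parts $T_x\neq0$ supported at $x$ form a flat family $\cT_x$.
The length of $T|_\Gamma$ at a point equals that of the torsion of
$G|_\Gamma$. So the first steps along $\Gamma_1$ and $\Gamma_2$ ensure that
$T|_{\Gamma_1}$ and $T_x|_{\Gamma_2}$ have constant length.

By (iii), Theorem 1A in rank $\rho$ and Lemma 1.2, we can make all the
$G^{**}$ isomorphic to one bundle $G_0$ at a further cost
$\lesssim\rho\Delta(G_0)$. The total cost of this step is
$$\lesssim\rho(\ell-z)+\rho\Delta(G_0)=\rho\Delta(G^+). \eqno(6)$$
Let $\Phi$ be the base of the family so obtained. From (4), (5) and (6),
$$\dim V\lesssim\dim\Phi+r\Delta(E^+)+sd\leq\dim\Phi+r\Delta(E)-d.$$

\medskip

{\it Step 4: $\dim\Phi\lesssim0$.} The fibers of $\Phi\to V$ have dimension at
most $\max\hom(F,G)\lesssim0$. So it is enough to find a subvariety of $\Phi$
of codimension $O(1)$ on which $(E,L)$ is constant. After twisting by a line
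bundle from $\Phi$, we have
$$0\to F\boxtimes\cO_\Phi\to\cE\to\cG^{**}\to\cT\to0.$$
Since $\cE$ is locally free, $F^*\boxtimes\cO_\Phi$ maps onto
${\cal E}xt^1(\cG,\cO)=\cT^D$. For the same reason the map of local cohomology
$T_x=H^1_x(G)\to H^2_x(F)$ is injective. It lands in the finite length
submodule $Y$ killed by the $\ell$-th power of the maximal ideal. Let
$\eta:G^{**}\to Y$ be the composite map.

Let $A\subset G_0$ be minimal. By (iii), $\eta\circ u\neq0$ for every non-zero
$u:A\to G^{**}$, so $\eta$ defines a morphism
$\p(\Hom(A,\cG^{**}))\to\p(\Hom(A,Y))$. Let $\Psi$ be a smooth projective
model of the source, and $\cN$ the inverse image of $\cO(1)$. On $\Psi$, the
sheaf $\cT_x\otimes\cN$ is a quotient of $A\boxtimes\cO_\Psi$, again by (iii).
Also $(\cT_x\otimes\cN)^D\otimes\cN=\cT_x^D$ is a quotient of
$F^*\boxtimes\cO_\Psi$. Lemma 2.1, 1), applied to $\cT_x\otimes\cN$ and
$\Gamma_2$, shows that the image of our morphism has dimension less than $n$.

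By Lemma 1.3, in codimension $O(1)$ the structure group of $\cG^{**}$ reduces
to a unipotent group $U$ acting trivially on $A$. Then $A\boxtimes\cO$ is a
subsheaf of $\cG^{**}$, and it maps onto $\cT$. By Lemma 2.1, 2), applied to
$\Gamma_1$, after losing at most $r^2$ further dimensions the supports of all
the $T$ lie in one finite set $\Xi$.

Over $S\setminus\Xi$, each $E$ is an extension of $G^{**}$ by $F$. The
extension classes give an equivariant morphism from our $U$-torsor to the
rational $U$-module
$$H^1(S\setminus\Xi,\ G_0^*\otimes F).$$
By Lemma 1.1 they lie in one orbit. A bundle is determined by its restriction
to $S\setminus\Xi$, so the inclusions $F\subset E$ are all isomorphic, by
isomorphisms which are the identity on $F$. Finally $L$ is determined by $Z$
and by $L(-Z)\subset F|_C$, which are constant. This proves the Proposition,
and with it Theorem 1.

\sect{3. Proof of Theorem 2}

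Let $\delta$ be the least positive degree of a line bundle on $S$, and let $B$
be a stable bundle of degree $\delta$ and rank $k<r$. A subspace
$\Lambda\subset\Ext^1(B,\cO_S)$ of dimension $r-k$ defines an extension
$$0\to\Lambda^*\otimes\cO_S\to E_\Lambda\to B\to0.$$

\st{Lemma 3.1}{Every $E_\Lambda$ is stable.}

{\it Proof:} A destabilizing saturated subsheaf $F$ has positive degree, hence
degree at least $\delta$. Its intersection with $\Lambda^*\otimes\cO_S$ has
degree at most zero. So its image in $B$ has degree at least $\delta$, and by
stability this image has finite colength. The intersection is then saturated
of degree zero, so it is $\Lambda'\otimes\cO_S$ for a subspace
$\Lambda'\subset\Lambda^*$. This subspace is proper, as $\rk F<r$. The
extension $E_\Lambda/(\Lambda'\otimes\cO_S)$ of $B$ splits outside a finite
set, hence splits. So the non-zero elements of $\Lambda$ orthogonal to
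$\Lambda'$ vanish in $\Ext^1(B,\cO_S)$, which is absurd.

\medskip

Thus the Grassmannian of all $\Lambda$ maps to the moduli space. The fibers
have dimension $O(1)$, because $\Lambda$ is determined by $E_\Lambda$ and a
subspace of $H^0(E_\Lambda)$, and $h^0(E_\Lambda)$ is bounded by the
Le Potier--Simpson estimate. The image is a complete subvariety of dimension
at least
$$-(r-k)\chi(B^*)-O(1).$$

If the Picard number is at least two, there is a divisor $D$ with $D\cdot H=0$
and $D^2<0$. Take $k=1$ and $B=B_0(nrD)$, where $B_0$ is a line bundle of
degree $\delta$ and $n\to\infty$. Then
$$\Delta(E_\Lambda)=-\frac{r-1}{2r}B^2,\qquad
-\chi(B^*)=-\frac12B^2+O(n),$$
and the dimension is at least $r\Delta-O(\sqrt\Delta)$. The bundles
$E_\Lambda(-nD)$ all have determinant $B_0$.

On an arbitrary surface there are stable bundles $B$ of rank two with
determinant $B_0$ and arbitrarily large $c_2$ (\cite{HL}, Theorem 5.1.3). This
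already gives the second assertion for $r=2$. For $r\geq3$, take $k=2$. Both
$\Delta(E_\Lambda)$ and $-\chi(B^*)$ are $c_2(B)+O(1)$, so the dimension is at
least $(r-2)\Delta-O(1)$.

\medskip

{\bf Remark:} Theorem 1A also covers complete families of strictly semistable
bundles, provided that they are clean. It does not cover Gieseker-semistable
bundles with a singular torsion-free quotient of the same slope, which can
occur when $r$ and $c_1\cdot H$ are not coprime. The exponent $2/3$ comes from
balancing the errors $m^2$ and $\Delta/m$, and we do not claim that it is
optimal.

\end{document}
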